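\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{hy}[lem]{Hypothesis}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cp}{\mathcal{C}_p}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Finite groups whose Sylow permutation module is semisimple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

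\begin{abstract}
A finite group is \emph{$p$-radical} if its permutation module on the cosets of a Sylow $p$-subgroup is semisimple in characteristic $p$. For odd $p$, we characterize these groups in purely group-theoretic terms, provided that the group order avoids an explicit finite set of primes depending on $p$. For every $p$, the same condition characterizes the groups all of whose subgroups are $p$-radical. We also show that $p$-radical groups can have arbitrarily large $p$-length.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $P$ be a Sylow $p$-subgroup of a finite group $G$. The group $G$ is called \emph{$p$-radical} if the permutation module
\[
(k_P)^G=k\otimes_{kP}kG
\]
is semisimple. The notion goes back to K. Motose and Y. Ninomiya \cite{MN}, and its basic theory is presented in W. Feit's book \cite[\S VI.6]{Feit}. The central problem is to say, in terms of the structure of $G$ alone, which groups have this property.

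Two fundamental results date from 1986. T. Okuyama \cite{Oku} proved that $p$-radical groups are $p$-solvable. Y. Tsushima \cite{Tsu} solved the problem for $p$-nilpotent groups: a group with a normal $p$-complement $K$ is $p$-radical if and only if $[K,D]\cap\bC_K(D)=1$ for every $p$-subgroup $D$. Later, H. Fukushima \cite{Fuk1,Fuk2} studied $p$-radical groups of $p$-length $2$ under additional hypotheses, in connection with the nilpotency index of the radical of $kG$. Criteria in terms of modules, characters and blocks were given in \cite{Kos,Hida,Lar,HZ}. As far as we know, Tsushima's theorem has not been extended to groups of arbitrary $p$-length, and it has not been decided whether the $p$-length of a $p$-radical group is bounded.

We address both questions, for which we need two definitions. For $x\in G$, let $\sn_G(x)$ be the smallest subnormal subgroup of $G$ containing $x$. We call $G$ a \emph{$\Cp$-group} if it is $p$-solvable and
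\[
\bC_{\sn_G(x)}(x)\ \text{ is a $p$-group for every $p$-element } x\in G.
\]
We call a prime $q$ \emph{$p$-critical} if $(s^r-1)/(s-1)$ is a power of $p$ for some power $s>1$ of $q$ and some prime $r$.

\begin{mainthm}\label{thmA}
Let $G$ be a finite group and let $p$ be a prime. Then the following hold.
\begin{description}
\item[(1)] Every subgroup of $G$ is $p$-radical if and only if $G$ is a $\Cp$-group.
\item[(2)] Assume that $p$ is odd and that no $p$-critical prime divides $|G|$. Then $G$ is $p$-radical if and only if $G$ is a $\Cp$-group.
\end{description}
\end{mainthm}

\begin{rmk}
Some comments on the scope of Theorem \ref{thmA} are in order.
\begin{description}
\item[$\bullet$] If $G$ has a normal $p$-complement $K$, then $\sn_G(x)=[K,x]\gen x$ for each $p$-element $x$. Our condition is then Tsushima's, imposed only on cyclic $p$-subgroups.
\item[$\bullet$] Let $p$ be odd. The prime $r$ in the definition must divide $p-1$, and $r=2$ forces $q=2$. For fixed $r\geq3$, the largest prime factor of $(s^r-1)/(s-1)$ tends to infinity with $s$ (see \cite{ST}). So there are only finitely many $p$-critical primes.
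\item[$\bullet$] By work of Nagell and Ljunggren (see \cite{BM}), $s^2+s+1$ with $s>1$ is a proper power only for $s=18$. Hence $2$ is the only $p$-critical prime for $p\in\{3,5,7\}$, and $3$ is the only one for $p=13$. There is none for $p\in\{19,37\}$, so for these primes (2) applies to all finite groups.
\item[$\bullet$] The hypothesis in (2) cannot be dropped. For $p=2$, and for each $p$-critical prime when $p$ is odd, Proposition \ref{prop:examples} gives a solvable $p$-radical group that is not a $\Cp$-group. We do not classify such groups.
\end{description}
\end{rmk}

The condition in Theorem \ref{thmA} is strong, but it does not restrict the $p$-length.

\begin{mainthm}\label{thmB}
Let $p$ and $q$ be distinct primes and let $n\geq1$. Then there is a finite $\{p,q\}$-group of $p$-length $n$ all of whose subgroups are $p$-radical.
\end{mainthm}

The proof of Theorem \ref{thmA} reduces, by Clifford theory, to a question about a linear group in which the vectors fixed by certain $p$-elements all lie in orbits of $p$-power size. Besides the theorems of Okuyama and Tsushima, it uses Thompson's theorem on fixed-point-free automorphisms and Theorem B of Hall and Higman. The classification of finite simple groups is not needed. Theorem \ref{thmB} rests on a variant of the fixed-point-free representations constructed by C.M. Scoppola \cite{Sco} and by J. Malestein and A. Putman \cite{MP}.

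Theorem \ref{thmA} also determines the primes for which $p$-radicality passes to subgroups.

\begin{maincor}\label{corC}
Let $p$ be a prime. The class of $p$-radical groups is closed under taking subgroups if and only if no power of $p$ has the form $(s^r-1)/(s-1)$ with $s$ a prime power and $r$ a prime.
\end{maincor}

All groups are finite, except for the free groups in \S\ref{sec:length}. Section 2 contains the group-theoretic lemmas and the orbit theorem. Section 3 gives the basic properties of $p$-radical groups and of $\Cp$-groups. In Section 4 we first deduce Corollary \ref{corC}, and then prove Theorems \ref{thmA} and \ref{thmB}.

\section{Auxiliary results}

Our notation is standard, and groups act on the right. We use coprime action, Hall's theorems for $p$-solvable groups and Wielandt's join theorem without comment (see \cite{Isa}). A subgroup $T$ of $G$ is \emph{$p$-subnormal} if $P\cap T\in\Syl_p(T)$ for every $P\in\Syl_p(G)$. This holds if $\bO^{p'}(T)$ is subnormal in $G$, and also if $|G:T|$ is a power of $p$.

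We shall need three elementary facts on subnormal subgroups.
\begin{description}
\item[(S1)] The group $S=\sn_G(x)$ is generated by the $S$-conjugates of $x$, and $SN/N=\sn_{G/N}(xN)$ for $N\unlhd G$.
\item[(S2)] A subnormal subgroup of $p$-power index contains every $p'$-element, and one of $p'$-index contains every $p$-element.
\item[(S3)] If $S$ is subnormal in $G$, $X\leq S$, and $Y\leq G$ satisfies $[Y,X]=Y$, then $Y\leq S$.
\end{description}

\begin{lem}\label{lem:baer}
Let $p$ be odd, and let a group $\Lambda$ with a normal $p'$-subgroup $K$ act on a $p$-group $Q$. Assume that $Z=\bC_Q(K)$ satisfies $Q'\leq Z\leq\bZ(Q)$. Then $Z$ has a $\Lambda$-invariant transversal in $Q$.
\end{lem}
\begin{proof}
We use Baer's addition $a+b=ab[b,a]^{1/2}$. It makes $Q$ an abelian group on which $\Lambda$ acts, and it does not change the cosets of $Z$. The additive commutator subgroup $[Q,K]$ is a $\Lambda$-invariant complement to $Z$.
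\end{proof}

\begin{lem}\label{lem:affine}
Let $N$ be a nonnormal maximal subgroup of $p$-power index in a $p$-solvable group $G$. Let $B$ be the core of $N$, let $A/B$ be a chief factor of $G$, and set $M/B=\bO_{p'}(N/B)$. Then the following hold.
\begin{description}
\item[(1)] $A/B$ is an elementary abelian $p$-group complemented by $N/B$, and $\bC_{A/B}(M)=1$.
\item[(2)] If $g\in G-N$, then $|G:N\cap N^g|$ is not a power of $p$.
\end{description}
\end{lem}
\begin{proof}
Since $G=NA$, the prime $p$ divides $|A/B|$. So $A/B$ is an elementary abelian $p$-group, and the primitive group $G/B$ is affine. The complement $N/B>1$ acts faithfully and irreducibly on $A/B$. Hence $\bO_p(N/B)=1$, so $M>B$, and (1) follows.

For (2), we may take $g\in A-B$. Then $(N\cap N^g)/B$ is the centralizer of $gB$ in $N/B$. By (1), it does not contain the normal $p'$-subgroup $M/B$.
\end{proof}

\begin{lem}\label{lem:lift}
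Let $p$ be odd, and let $H$ be a $p$-solvable group with a normal subgroup $H_1$ of index $p$. Let $T$ be a subgroup of $p$-power index such that $T\not\leq H_1$ and $\bO^p(T)$ is not normal in $H$. Then there is some $h\in H$ such that $T\cap T^h\not\leq H_1$ and $|H:T\cap T^h|$ is not a power of $p$.
\end{lem}
\begin{proof}
Set $D=\bO^p(T)$ and $N=\bN_H(D)$, and let $L\leq D$ be a Hall $p'$-subgroup of $H$. Then $T\leq N<H$ and $D=\bO^p(N)$. By the Frattini argument there is a $p$-element $x\in\bN_T(L)-H_1$. Choose $G\leq H$ having $N$ as a maximal subgroup. Since $D$ is characteristic in $N$, the subgroup $N$ is not normal in $G$. Let $A,B,M$ be as in Lemma \ref{lem:affine}, and set $K=L\cap M$. Then $M=KB$, and $x$ normalizes $K$.

Take $a\in A-B$ such that $x$ fixes $aB$. Then $x\in N^a$, so $x$ normalizes $D^a$. Set
\[
B_0=B\cap D,\qquad B_1=B_0B_0^a,\qquad J=\gen{D,D^a}.
\]
Here $B_1\unlhd B$ and $B/B_1$ is a $p$-group. As $[B,D]\leq B_0$ and $[B,D^a]\leq B_0^a$, the group $J$ normalizes $B_1$ and centralizes $B/B_1$. Also, $x$ normalizes $J$ and $B_1$. The $K$-invariant subgroup $A\cap JB$ contains $[a,K]$. Since $\bC_{A/B}(K)=1$, it contains $a$. Thus the coset $aB$ meets $J\cap A$.

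Now $K\gen x$ acts on the $p$-group $Q=(J\cap A)B_1/B_1$. The subgroup $Z=(J\cap B)B_1/B_1$ is centralized by $Q$ and by $K$, and $Q/Z$ embeds in $A/B$. Hence $Z=\bC_Q(K)$ and $Q'\leq Z$. Lemma \ref{lem:baer} yields an element $h\in aB$ with $[x,h]\in B_1=B_0B_0^h$. Write $x^h=xbb'$ with $b\in B_0$ and $b'\in B_0^h$. Then
\[
xb=x^h(b')^{-1}\in T\cap T^h,
\]
and $xb\notin H_1$ because $D\leq H_1$. Finally, $T\cap T^h\leq N\cap N^h$ and $h\in G-N$, so Lemma \ref{lem:affine} (2) completes the proof.
\end{proof}

\begin{lem}\label{lem:unique}
Let $H$ be a $p$-solvable group with a normal subgroup $H_1$ of index $p$, and assume that $H-H_1$ consists of $p$-elements. Let $P\in\Syl_p(H)$. Then the following hold.
\begin{description}
\item[(1)] Each $x\in H-H_1$ fixes exactly one coset of $P$ in $H$. In particular, $\bN_H(P)=P$.
\item[(2)] If $T$ is $p$-subnormal in $H$ and $T\not\leq H_1$, then $|H:T|$ is a power of $p$.
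\end{description}
\end{lem}
\begin{proof}
(1) We may assume that $x\in P$ and $H_1>1$. Let $N\leq H_1$ be minimal normal in $H$. By induction applied to $H/N$, every coset of $P$ fixed by $x$ lies in $PN$. If $N$ is a $p$-group, we are done. Otherwise $N$ is a $p'$-group, and the fixed cosets are the $Pn$ with $n\in\bC_N(x)$. Since $xn$ is a $p$-element, $n=1$.

(2) Every orbit of $T$ on the cosets of $P$ has $p'$-size. So it contains a fixed point of a given $x\in T-H_1$. By (1) there is only one orbit, whence $H=PT$.
\end{proof}

We use the following form of \cite[Theorem B]{HH}.

\begin{thm}[Hall--Higman]\label{thm:HH}
Let $p$ be odd and let $X$ be a $p$-solvable linear group over $\F_p$ with $\bO_p(X)=1$. If $p$ is a Fermat prime, assume that $|X|$ is odd. Then the minimal polynomial of a $p$-element of $X$ of order $t$ has degree $t$.
\end{thm}

The next result is where the $p$-critical primes arise. Counting the vectors covered by conjugate fixed spaces is a familiar technique in the study of character degrees; compare \cite[\S\S9--10]{MW} and \cite[Lemma 3.3]{QZ}. Here only the fixed space of one element is known to be covered.

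\begin{prop}\label{prop:prim}
Let $p$ be odd, let $q\neq p$ be a prime, and let $W$ be a faithful, irreducible and primitive $\F_q[X]$-module for a $p$-solvable group $X$. Assume that no $p$-critical prime divides $q|X|$. Let $L$ be a Hall $p'$-subgroup of $X$, and let $y\in\bN_X(L)$ be a $p$-element with $\bC_W(y)\neq0$. If every vector of $\bC_W(y)$ is fixed by a conjugate of $L$, then $X$ is a cyclic $p$-group.
\end{prop}
\begin{proof}
By primitivity, every abelian normal subgroup of $X$ is cyclic. If $L=1$, then $X$ is cyclic by \cite[III.7.5]{Hup}. So we assume that $L>1$ and seek a contradiction. Note that if $p$ is a Fermat prime, then $2$ is $p$-critical (take $s=p-1$ and $r=2$), so $q|X|$ is odd.

Since $\bO_{p'}(X)$ fixes a nonzero vector, it is trivial. Hence $F=\bO_p(X)$ contains its centralizer. By P. Hall's theorem \cite[III.13.10]{Hup}, $F=ZE$, where $Z=\bZ(F)$ is cyclic and $E=\Omega_1(F)$ either has order $p$ or is extraspecial of exponent $p$. Let $Z_0=\gen z$ be the subgroup of order $p$ in $Z$, and set $C=\bC_X(z)$. Then $F\gen y\leq C$, and $|X:C|$ divides $p-1$.

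Every $X$-submodule of $E/Z_0$ is nondegenerate for the commutator form, since its radical lifts to an elementary abelian normal subgroup of $X$. In particular, $E/Z_0$ is completely reducible.

\smallskip
\emph{Claim 1.} $C>F$.

Suppose that $C=F$. Then $X=F\rtimes L$, and $L$ acts faithfully on $Z_0$. As $1<|L|$ divides $p-1$, the prime $p$ is not a Fermat prime, so $p\geq7$. The $X$-submodule $\bC_{E/Z_0}(L)$ is totally isotropic because $\bC_{Z_0}(L)=1$, and so it is trivial. Hence $\bC_E(L)=1$, and therefore $\bC_F(L)=1$. As $y\in\bN_F(L)=\bC_F(L)$, we get $y=1$.

Let $L_0\leq L$ have prime order $r$, and set $s=|\bC_W(L_0)|$. The module $W$ is a vector space over the field $\mathbb{E}$ generated by $Z$ in $\mathrm{End}(W)$. The group $L_0$ acts semilinearly on $W$ and faithfully on $\mathbb{E}$, so $|W|=s^r$. Since $W$ is covered by the $F$-translates of $\bC_W(L_0)$,
\[
|F|\geq\frac{s^r-1}{s-1}>|W|^{1/2}.
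\]
Write $|F:Z|=p^{2m}$. Then $|W|\geq|\mathbb{E}|^{p^m}$ and $|F|<|\mathbb{E}|^{2m+1}$. So $p^m<4m+2$, which gives $m=0$ and $F=Z$. Now $L_0$ has $|Z|$ conjugates. Any two of them generate a group meeting $Z$ nontrivially, so their fixed spaces meet in $0$. Thus $|Z|=(s^r-1)/(s-1)$, and $q$ is $p$-critical. This contradiction proves Claim 1.

\smallskip
Let $M/F=\bO_{p'}(C/F)>1$ and $K=L\cap M$. Then $M=FK$, and $y$ normalizes $K$. As $K$ centralizes $z$, it centralizes $Z$, so it acts faithfully on $E/Z_0$. Set $Q/Z_0=[E/Z_0,M]$. Then $Q$ is an extraspecial normal subgroup of $X$, say of order $p^{1+2n}$, with $\bC_Q(K)=Z_0$ and $F=\bC_F(K)Q$. The conjugates of $K$ in $X$ are therefore the $p^{2n}$ groups $K^e$ with $eZ_0\in Q/Z_0$. By hypothesis,
\begin{equation}\label{eq:cover}
\bC_W(y)=\bigcup_{eZ_0\in Q/Z_0}Y_e,\qquad\text{where } Y_e=\bC_W(y)\cap\bC_W(K^e).
\end{equation}

From now on, dimensions are taken over the field $\F$ generated by $z$ in $\mathrm{End}(W)$. The group $C$ acts $\F$-linearly, and $|\F|>p$. If $p=3$, then $|\F|\geq7$ since $q$ is odd, and $n\geq2$ since $K\leq\mathrm{Sp}_{2n}(3)$ has order prime to $6$.

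Let $t$ be the order of $y$ on $Q/Z_0$. By Lemma \ref{lem:baer}, $y^t$ centralizes $Q$, and $\bC_Q(y)/Z_0=\bC_{Q/Z_0}(y)>1$. By Theorem \ref{thm:HH}, $y$ has a Jordan block of size $t$ on $Q/Z_0$. It has at least two such blocks, because $y$ is symplectic and $t$ is odd. In particular $n\geq t$. Set
\[
\kappa=\frac{(p-1)p^{n-1}}{2}\ \text{ if } t=1,\qquad
\kappa=\frac{5p^n}{27t}\ \text{ if } t>1 .
\]

\emph{Claim 2.} If $u\in\bC_Q(y)-Z_0$, then $\bC_W(\gen{y,u})$ has codimension at least $2\kappa$ in $\bC_W(y)$.

Let $\beta$ be the Brauer character of the nonzero $\F[Q\gen y]$-module $\bC_W(y^t)$. It is an ordinary character of the $p$-group $Q\gen y$, and $\beta_Q$ is a multiple of a faithful irreducible character $\theta$ of degree $p^n$. In particular, $\beta$ vanishes on $Q-Z_0$.

Let $g\in Q\gen y$. Each irreducible constituent $\chi$ of $\beta_{Q\gen g}$ extends $\theta$. The number $|\chi(g)|^2$ is the trace of $g$ acting by conjugation on the full matrix algebra. This algebra has a basis indexed by $Q/Z_0$, which $g$ permutes up to roots of unity. Hence $|\chi(g)|^2\leq|\bC_{Q/Z_0}(g)|$. For $0<j<t$, the two Jordan blocks show that $y^j-1$ has rank at least $2(t-t/p)$ on $Q/Z_0$. So
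\[
|\beta(g)|\leq\varepsilon\beta(1)\quad\text{for } g\in y^jQ,\qquad\text{where } \varepsilon=p^{-(t-t/p)} .
\]
The codimension in question equals
\[
\frac1{tp}\sum_{j=0}^{t-1}\sum_{i=1}^{p-1}\bigl(\beta(y^j)-\beta(y^ju^i)\bigr)
\ \geq\ \frac{(p-1)\beta(1)}{tp}\bigl(1-2(t-1)\varepsilon\bigr).
\]
If $t>1$, then $t\geq 3$ and $2(t-1)\varepsilon\leq2(t-1)3^{-2t/3}\leq4/9$. Since $\beta(1)\geq p^n$, Claim 2 follows.

\smallskip
\emph{Claim 3.} If a subspace $Y$ of $\bC_W(y)$ is centralized by two distinct conjugates of $K$, then $Y\leq\bC_W(\gen{y,u})$ for some $u\in\bC_Q(y)-Z_0$.

We may assume that $Y\neq0$. Two distinct complements to $Q$ in $QK$ generate a group meeting $Q$ nontrivially. So $\bC_Q(Y)$ is a nontrivial $y$-invariant subgroup, and it meets $Z_0$ trivially. Any nontrivial element of it that is fixed by $y$ will do.

\smallskip
We can now finish the proof. Take $c\in\bC_Q(y)-Z_0$. The spaces $Y_e$ and $Y_{ec}=Y_ec$ have the same dimension. By Claims 2 and 3, their intersection has codimension at least $2\kappa$ in $\bC_W(y)$. So each $Y_e$ has codimension at least $\kappa$, and \eqref{eq:cover} gives $|\F|^{\kappa}\leq p^{2n}$.

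Recall that $t$ is a power of $p$ with $t\leq n$. If $p\geq5$, then $\kappa\geq2n$, a contradiction. If $p=3$ and $(n,t)\neq(3,3)$, then $\kappa\geq5n/4$. This is again a contradiction, since $7^{5/4}>9$.

Finally, let $p=n=t=3$, so that $\kappa=5/3$ and $|\bC_Q(y)|=27$. If $y$ does not fix $eZ_0$, then $Y_e$ is centralized by $K^e$ and by $K^{ey}\neq K^e$. By Claim 3, it lies in one of the spaces $\bC_W(\g\gen{y,u})$, and there are $12$ choices for $\gen u$. As $y$ fixes only $9$ cosets $eZ_0$, the space $\bC_W(y)$ is covered by $21$ subspaces of codimension at least $2$. This is impossible because $|\F|^2\geq49$.
\end{proof}

\section{Basic results on $p$-radical groups and $\Cp$-groups}

We first record the known facts that we need.

\begin{lem}\label{lem:known}
Let $N\unlhd G$. Then the following hold.
\begin{description}
\item[(1)] If $G$ is $p$-radical, then so are $N$ and $G/N$.
\item[(2)] $G$ is $p$-radical if $G/\bO_p(G)$ or $\bO^{p'}(G)$ is $p$-radical.
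\item[(3)] If $G$ is $p$-radical, then $G$ is $p$-solvable.
\item[(4)] If $G$ is $p$-radical with a normal $p$-complement $K$, then $[K,D]\cap\bC_K(D)=1$ for every $p$-subgroup $D$ of $G$.
\end{description}
\end{lem}
\begin{proof}
Parts (1) and (2) are standard consequences of Clifford theory; see \cite[\S VI.6]{Feit}. Part (3) is \cite[Theorem 1]{Oku}, and (4) is proved in \cite{Tsu}.
\end{proof}

The next two lemmas are close to arguments in \cite{Oku,Tsu}, and we include proofs for completeness. For an abelian normal $p'$-subgroup $V$, we identify $\Irr(V)$ with $\mathrm{Hom}(V,k^\times)$. We write $e_\lambda\in kV$ for the idempotent of $\lambda\in\Irr(V)$, and $G_\lambda$ for its inertia group.

\begin{lem}\label{lem:clifford}
Let $V$ be an abelian normal $p'$-subgroup of $G$. Then the following hold.
\begin{description}
\item[(1)] If $G$ is $p$-radical, then $G_\lambda$ is $p$-subnormal in $G$ for every $\lambda\in\Irr(V)$.
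\item[(2)] Assume that $G_\lambda$ is $p$-subnormal in $G$ for every $\lambda\in\Irr(V)$. Assume also that, for each $\lambda$, either $G_\lambda$ is $p$-radical, or $\lambda$ extends to $G_\lambda$ and $G_\lambda/V$ is $p$-radical. Then $G$ is $p$-radical.
\end{description}
\end{lem}
\begin{proof}
By Clifford theory, a $kG$-module $M$ is semisimple if and only if each $Me_\lambda$ is a semisimple $kG_\lambda$-module. By Mackey's formula, $G$ is therefore $p$-radical if and only if $(k_{P\cap T})^Te_\lambda$ is semisimple for all $\lambda\in\Irr(V)$ and all $P\in\Syl_p(G)$, where $T=G_\lambda$.

Let $P\cap T\leq Q\in\Syl_p(T)$. The module $(k_Q)^Te_\lambda$ has $p'$-dimension $|T:QV|$, and it is a quotient of $(k_{P\cap T})^Te_\lambda$. If $G$ is $p$-radical, it is thus a direct summand of $(k_{P\cap T})^T$. Every such summand has dimension divisible by $|Q:P\cap T|$. This proves (1).

For (2), it suffices to see that $(k_Q)^Te_\lambda$ is semisimple. It is a summand of $(k_Q)^T$. If $\lambda$ has an extension $\hat\lambda:T\to k^\times$, it is also isomorphic to $\hat\lambda\otimes(k_{QV})^T$. So it is semisimple in both cases.
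\end{proof}

\begin{lem}\label{lem:centre}
If $G=\bO^{p'}(G)$ is $p$-radical, then $\bZ(G)$ is a $p$-group.
\end{lem}
\begin{proof}
Let $V$ be a central $p'$-subgroup, let $\lambda\in\Irr(V)$, and let $P\in\Syl_p(G)$. The semisimple module $(k_P)^Ge_\lambda$ has $p'$-dimension, so it has a simple summand $M$ of $p'$-dimension. Then $M$ has trivial source and vertex $P$. By Frobenius reciprocity, its multiplicity in $(k_P)^G$ is $\dim\bC_M(P)$.

The Brauer quotient of $(k_P)^G$ at $P$ is the regular module of the $p'$-group $\bN_G(P)/P$. By \cite[Theorem 3.2]{Bro}, the same multiplicity is therefore the dimension of the Brauer quotient $M(P)$. So, on a $P$-stable basis of $M$, the number of $P$-orbits equals the number of fixed points. Hence $P$ acts trivially on $M$, and so does $G=\bO^{p'}(G)$. Thus $\lambda=1_V$, and we conclude that $V=1$.
\end{proof}

\begin{lem}\label{lem:Cp}
Let $G$ be a $\Cp$-group. Then the following hold.
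\begin{description}
\item[(1)] Every subgroup and every quotient of $G$ is a $\Cp$-group.
\item[(2)] Assume that $G=\sn_G(x)>1$ for a $p$-element $x$. Then $G$ has a unique maximal normal subgroup $G_1$, it has index $p$, and $G-G_1$ consists of $p$-elements.
\item[(3)] If $G=\bO^{p'}(G)$, then the Sylow $p$-subgroups of $G$ are self-normalizing.
\end{description}
\end{lem}
\begin{proof}
(1) For $x\in H\leq G$ we have $\sn_H(x)\leq\sn_G(x)$, which deals with subgroups. For quotients, it suffices to consider $\overline G=G/N$ with $N$ minimal normal. Let $\bar x$ be a $p$-element of $\overline G$ that centralizes a $p'$-element $\bar c\in\sn_{\overline G}(\bar x)$. We must show that $\bar c=1$.

Suppose that $N$ is a $p'$-group. Lift $\bar x$ to a $p$-element $x$. The preimage of $\gen{\bar c}$ in $\sn_G(x)$ is an $x$-invariant $p'$-group on which $x$ has no nontrivial fixed point. By coprime action, $\bar c=1$.

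Suppose that $N$ is a $p$-group. Lift $\bar c$ to a $p'$-element $c$. By the Frattini argument, $\bar x$ lifts to a $p$-element $x$ normalizing $\gen c$. Then $[x,c]\in\gen c\cap N=1$. As $c\in\sn_G(x)N$, (S2) gives $c\in\sn_G(x)$. Hence $c=1$.

(2) By (S1), every simple quotient of $G$ has order $p$, and $G/\bO^p(G)$ is cyclic. So $G_1$ is unique and has index $p$. If $g\notin G_1$, then its $p$-part $g_p$ lies outside $G_1$, and so $\sn_G(g_p)=G$. Thus $g$ belongs to the $p$-group $\bC_G(g_p)$.

(3) If $G$ is as in (2), apply Lemma \ref{lem:unique} (1). Otherwise, a nontrivial $G$ is the product of the proper normal subgroups $\gen{x^G}$, where $x$ runs over the $p$-elements. By induction, these have self-normalizing Sylow $p$-subgroups. This property is preserved by quotients and extensions, and hence by normal products.
\end{proof}

\section{Main results}

One direction of Theorem \ref{thmA} is Theorem \ref{thm:suff}. The converse statements are Theorems \ref{thm:hered} and \ref{thm:odd}. We begin by deriving Corollary \ref{corC} from Theorem \ref{thmA} and the examples in Proposition \ref{prop:examples}.

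\begin{proof}[Proof of Corollary \ref{corC}]
The arithmetic condition says that there is no $p$-critical prime. If it holds, then $p$ is odd, because $3$ is $2$-critical. In that case every $p$-radical group is a $\Cp$-group by Theorem \ref{thmA} (2), and its subgroups are $p$-radical by Theorem \ref{thmA} (1). If it fails, Proposition \ref{prop:examples} gives a $p$-radical group that is not a $\Cp$-group. By Theorem \ref{thmA} (1), this group has a subgroup that is not $p$-radical.
\end{proof}

\subsection{$\Cp$-groups are $p$-radical}

\begin{thm}\label{thm:suff}
Every subgroup of a $\Cp$-group is $p$-radical.
\end{thm}
\begin{proof}
By Lemma \ref{lem:Cp} (1), it suffices to prove that a $\Cp$-group $G$ is $p$-radical. We argue by induction on $|G|$. By Lemma \ref{lem:known} (2), we may assume that $G=\bO^{p'}(G)>1$ and $\bO_p(G)=1$. Let $V$ be a minimal normal subgroup of $G$. It is a $p'$-group.

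Suppose that $V$ is nonabelian, and identify it with its image in the $\Cp$-group $G/\bC_G(V)$. This group has an element $x$ of order $p$. The subgroup $[V,x]$ is a nontrivial normal subgroup of $V$, and by (S3) it lies in the subnormal closure of $x$. So $x$ acts on it without nontrivial fixed points. This contradicts Thompson's theorem \cite[V.8.14]{Hup}. Hence $V$ is abelian.

By Lemma \ref{lem:Cp} (3), a Sylow $p$-subgroup has no nontrivial fixed point on $V$, and hence none on $\Irr(V)$. So $G_\lambda<G$ for $\lambda\neq1_V$. By induction, these groups $G_\lambda$ and the group $G/V$ are $p$-radical. By Lemma \ref{lem:clifford} (2), it remains to show that each $G_\lambda$ is $p$-subnormal.

Let $x\in G_\lambda$ be a $p$-element and set $S=\sn_G(x)$. By (S1) and (S2), $S=\bO^{p'}(SV)$, so $[V,S]\leq V\cap S$. As $\bC_{V\cap S}(x)=1$, we have $V\cap S=[V\cap S,x]\leq\ker(\lambda)$. Thus $S\leq G_\lambda$. It follows that $\bO^{p'}(G_\lambda)$ is generated by subnormal subgroups of $G$. It is therefore subnormal in $G$, as required.
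\end{proof}

\subsection{The converse}

Both converse statements lead to the following configuration.

\begin{hy}\label{hyp}
The group $G$ is $p$-radical and is not a $\Cp$-group, while all its proper normal subgroups and all its proper quotients are $\Cp$-groups.
\end{hy}

\begin{lem}\label{lem:reduction}
Assume Hypothesis \ref{hyp}. Then $G$ has a unique minimal normal subgroup $V$, and $V$ is a $q$-group for a prime $q\neq p$. Set $H=G/\bC_G(V)$, and write the faithful irreducible $\F_q[H]$-module $U=\Irr(V)$ additively. Then the following hold.
\begin{description}
\item[(1)] $H$ is $p$-solvable and is not a $p$-group. It has a unique maximal normal subgroup $H_1$, which has index $p$, and $H-H_1$ consists of $p$-elements.
\item[(2)] Some element of $H-H_1$ fixes a nonzero vector of $U$.
\item[(3)] Let $M\leq H$ have a $p$-radical preimage in $G$, and let $u\in U$. If the stabilizer $M_u$ is not contained in $H_1$, then $|M:M_u|$ is a power of $p$.
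\end{description}
\end{lem}
\begin{proof}
By Lemma \ref{lem:known} (3), $G$ is $p$-solvable. So some $p$-element $x$ centralizes a nontrivial $p'$-element $c\in\sn_G(x)$. As proper normal subgroups are $\Cp$-groups, $\sn_G(x)=G$. In particular, $G=\bO^{p'}(G)$. As proper quotients are $\Cp$-groups, $c$ lies in every minimal normal subgroup. Hence there is a unique such subgroup $V$, it is a $p'$-group, and $\bC_V(x)>1$.

Suppose that $V$ is nonabelian. Then $\bC_G(V)=1$. Let $D$ be a subgroup of order $p$ of the $p$-radical group $\bO_{p',p}(G)$. By Lemma \ref{lem:known} (4), $D$ has no nontrivial fixed point on the nonnilpotent group $[V,D]$. This contradicts Thompson's theorem. So $V$ is an elementary abelian $q$-group.

By Lemma \ref{lem:centre}, $H>1$. Also $\bC_U(x)\neq0$ by coprime action. If $H$ were a $p$-group, it would be generated by the image of $x$, and so it would fix a nonzero vector. This is impossible. Now (1) and (2) follow from Lemma \ref{lem:Cp} (2), applied to $H$.

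In the situation of (3), Lemma \ref{lem:clifford} (1), applied to the preimage of $M$, shows that $M_u$ is $p$-subnormal in $M$. Now apply Lemma \ref{lem:unique} (2) to $M$ and $M\cap H_1$.
\end{proof}

\begin{thm}\label{thm:hered}
If every subgroup of $G$ is $p$-radical, then $G$ is a $\Cp$-group.
\end{thm}
\begin{proof}
By Lemma \ref{lem:known} (1), a counterexample of least order satisfies Hypothesis \ref{hyp}. In the notation of Lemma \ref{lem:reduction}, let $x\in H-H_1$ fix a nonzero $u\in U$. Then $H_u$ is a proper subgroup of $p$-power index. Let $N$ be a maximal subgroup of $H$ containing it. As $x\in N$, we have $N\neq H_1$, so $N$ is not normal.

The $p$-element $x$ fixes one coset of $N$, and hence at least $p$ of them. Thus $x\in N^h$ for some $h\notin N$. By Lemma \ref{lem:reduction} (3), $H_u\cap N^h$ has $p$-power index in $N^h$. Then $|H:N\cap N^h|$ is a power of $p$, contrary to Lemma \ref{lem:affine} (2).
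\end{proof}

\begin{thm}\label{thm:odd}
Let $p$ be odd, and let $G$ be a $p$-radical group whose order is divisible by no $p$-critical prime. Then $G$ is a $\Cp$-group.
\end{thm}
\begin{proof}
A counterexample of least order again satisfies Hypothesis \ref{hyp}, and we use the notation of Lemma \ref{lem:reduction}. Call a nonzero vector of $U$ \emph{special} if it is fixed by an element of $H-H_1$. Special vectors exist, and their stabilizers have $p$-power index in $H$.

Choose a decomposition $U=\bigoplus_{\omega\in\Omega}W_\omega$ whose summands are permuted transitively by $H$, and such that $H_\omega$ is irreducible and primitive on $W_\omega$. We allow $|\Omega|=1$. Let $u$ be a special vector whose support $\Delta\subseteq\Omega$ has least possible size, and set $T=H_u$. If $x\in T-H_1$, then the projection of $u$ to any $x$-cycle in $\Delta$ is special. By minimality,
\begin{equation}\label{eq:cycle}
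\text{every element of } T-H_1 \text{ acts on } \Delta \text{ as a single cycle.}
\end{equation}
In particular, $|\Delta|$ is a power of $p$. Fix $\omega\in\Delta$, and set $W=W_\omega$ and $X=H_\omega/\bC_{H_\omega}(W)$.

\smallskip
\emph{Claim 1.} $X$ is a cyclic $p$-group.

The group $T_\omega$ has $p$-power index in $H$, so it contains a Hall $p'$-subgroup $L$ of $H$. By the Frattini argument, there is some $x\in\bN_T(L)-H_1$. Let $y$ be the image of $x^{|\Delta|}$ in $X$. Then $y$ is a $p$-element, it normalizes the image of $L$, and it fixes the $\omega$-component of $u$.

Let $0\neq w\in\bC_W(y)$. The vector $v=\sum_{i=0}^{|\Delta|-1}wx^i$ has support $\Delta$ and is fixed by $x$. So $H_v$ has $p$-power index in $H$ and is transitive on $\Delta$. Hence $H_v\cap H_\omega$, which fixes $w$, contains a Hall $p'$-subgroup of $H_\omega$. Claim 1 now follows from Proposition \ref{prop:prim}.

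\smallskip
Thus $W$ has dimension $1$ over the field $\F=\mathrm{End}_X(W)$, and $X\leq\F^\times$. As $U$ is induced from $W$, it is an $\F[H]$-module in which each $W_{\omega'}$ is an $\F$-line.

\smallskip
\emph{Claim 2.} $X<\F^\times$.

We have $X>1$, since otherwise $U$ would be a permutation module and would contain a nonzero fixed vector. If $X=\F^\times$, then $|\F|-1$ is a nontrivial power of $p$. So $q=2$ and $|\F|=s^r$ for some power $s$ of $2$ and some prime $r$. Then $(s^r-1)/(s-1)$ is a power of $p$ and $q$ is $p$-critical, a contradiction.

\smallskip
The nontrivial subgroup $\bO^p(T)$ fixes $u$, so it is not normal in $H$. By Lemma \ref{lem:lift}, there are $h\in H$ and $g\in(T\cap T^h)-H_1$ such that $|H:T\cap T^h|$ is not a power of $p$. The element $g$ fixes $u$ and $u'=uh$. By \eqref{eq:cycle}, their supports $\Delta$ and $\Delta h$ are $g$-cycles, so they are equal or disjoint. If they were equal, then $u'\in\F u$, because a $g$-fixed vector supported on $\Delta$ is determined by its $\omega$-component. This would give $T^h=T$. So the supports are disjoint.

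Take $c\in\F^\times-X$. By \eqref{eq:cycle}, all nonzero components of $u$ and of $u'$ lie in a single $H$-orbit $\mathcal O$. The nonzero components of $cu'$ lie in the orbit $c\,\mathcal O$. This orbit is different from $\mathcal O$, since $\mathcal O\cap W$ is a single $X$-orbit. Therefore an element fixing $u+cu'$ fixes both $u$ and $cu'$. So the special vector $u+cu'$ has stabilizer $T\cap T^h$, whose index is not a power of $p$. This is the final contradiction.
\end{proof}

\subsection{Exceptional $p$-radical groups}

\begin{prop}\label{prop:examples}
Let $G$ be one of the following groups. Then $G$ is $p$-radical and is not a $\Cp$-group.
\begin{description}
\item[(1)] $p=2$ and $G=\mathrm{AGL}_2(3)$.
\item[(2)] $p$ is odd, $m=(s^r-1)/(s-1)$ is a power of $p$ for a prime power $s$ and a prime $r$, and
\[
G=\bigl(W\rtimes(Z\rtimes L)\bigr)\wr\mathsf C_p .
\]
Here $W=\F_{s^r}$, the subgroup $Z\leq\F_{s^r}^\times$ has order $m$, and $L=\mathrm{Gal}(\F_{s^r}/\F_s)$.
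\end{description}
\end{prop}
\begin{proof}
A group with an abelian normal $p$-complement is a $\Cp$-group by coprime action, so it is $p$-radical by Theorem \ref{thm:suff}. In both cases we write $G=V\rtimes H$ with $V$ an abelian $p'$-group. Each $\lambda\in\Irr(V)$ then extends to $G_\lambda$. By Lemma \ref{lem:clifford} (2), $G$ is $p$-radical once every $H_\lambda$ is $p$-radical and $p$-subnormal in $H$.

(1) Here $H=\mathrm{GL}_2(3)$ and $H/\bO_2(H)\cong\mathsf S_3$. For $\lambda\neq1_V$, the group $H_\lambda\cong\mathsf S_3$ has index $8$. So $G$ is $2$-radical. A reflection $x\in H$ has $\sn_G(x)=G$ and $\bC_V(x)>1$.

(2) We have $r\neq p$, since otherwise $s\equiv1\pmod p$ and $m\equiv p\pmod{p^2}$, while $m>p$. So $\gcd(m,s-1)$, which divides both $r$ and $m$, equals $1$. Hence $\F_{s^r}^\times=Z\times\F_s^\times$ and $\bC_Z(L)=1$. Each nonzero vector of $W$ thus has a stabilizer of order $r$ in $ZL$. By the trace form, the same holds for each nontrivial character of $W$.

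Let $V=W^p$ and $H=(ZL)\wr\mathsf C_p$. As $H/Z^p\cong L\wr\mathsf C_p$, the group $H$ is $p$-radical. Let $\lambda\neq1_V$. If $H_\lambda$ lies in the base group of $H$, then $\bO^{p'}(H_\lambda)\leq Z^p\leq\bO_p(H)$. Otherwise all components of $\lambda$ are nontrivial. Then $H_\lambda$ has index $m^p$ and has an abelian normal $p$-complement. In both cases $H_\lambda$ is $p$-radical and $p$-subnormal, so $G$ is $p$-radical.

Let $x$ generate the top group $\mathsf C_p$. By (S3), $\sn_G(x)$ contains in turn $L_1=[L^p,x]$, $[Z^p,L_1]=Z^p$ and $[V,Z^p]=V$. As $\bC_V(x)>1$, the group $G$ is not a $\Cp$-group.
\end{proof}

\subsection{$p$-radical groups of large $p$-length}\label{sec:length}

The idea of the next lemma is to force every element outside a Frattini-type subgroup to have a fixed-point-free power. It is due to Scoppola \cite{Sco} and Malestein--Putman \cite{MP}. We give a direct proof of the version we need.

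\begin{lem}\label{lem:cover}
Let $Y$ be a finite group and let $p,q$ be distinct primes. Then there are a finite group $H$, a nontrivial normal $p$-subgroup $A$ of $H$ and a finite $\F_q[H]$-module $V$ such that the following hold.
\begin{description}
\item[(1)] $H/A\cong Y$, and $A$ acts faithfully on $V$.
\item[(2)] $\bC_V(x)=0$ for every $p$-element $x\in H-A$.
\item[(3)] $\bO_{p'}(H)=1$.
\end{description}
\end{lem}
\begin{proof}
Write $Y=F/R$ with $F$ free of finite rank at least $2$, and set $\Phi=R'R^p$. Let $m$ be a power of $p$ that is at least the rank of $R$. Let $\mathbb E=\F_{p^m}$, and let $\Lambda$ be the skew polynomial ring over $\mathbb E$ in a variable $\tau$, subject to $\tau a=a^p\tau$ and $\tau^{m+1}=0$. Then $Q=1+\Lambda\tau$ is a finite $p$-group, and $Z=1+\F_p\tau^m$ is a central subgroup of order $p$. For $g=1+a\tau+\cdots\in Q$, we have
\[
g^m=1+(g-1)^m=1+\mathrm{N}_{\mathbb E/\F_p}(a)\,\tau^m .
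\]
So $g^m$ generates $Z$ whenever $a\neq0$.

Define $\varphi:R\to Q$ by sending a free basis to elements $1+a_i\tau$, where the $a_i$ are linearly independent over $\F_p$. The coefficient of $\tau$ in $\varphi(g)$ is then zero exactly when $g\in\Phi$. Let $W=[\F_q[Q],Z]$, a faithful $Q$-module with $\bC_W(Z)=0$. Viewing $W$ as an $R$-module, we get $\bC_W(g)=0$ for all $g\in R-\Phi$.

Let $V$ be the $F$-module induced from $W$, and let $R_1\leq\Phi$ be the core of $\ker(\varphi)$ in $F$. Set $H=F/R_1$ and $A=R/R_1$. Then $A$ is a nontrivial finite $p$-group, and (1) holds. As $R-\Phi$ is $F$-invariant, $\bC_V(g)=0$ for all $g\in R-\Phi$.

For (2), it suffices to show that $f^p\notin\Phi$ whenever $fR$ has order $p$ in $F/R$. The group $F_1=R\gen f$ is free. So a surjection $F_1\to\mathbb Z/p$ with kernel $R$ lifts to a homomorphism $\psi:F_1\to\mathbb Z/p^2$. Then $\psi(\Phi)=0$, while $\psi(f^p)=p\psi(f)\neq0$.

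For (3), suppose that $\bO_{p'}(H)$ has an element of prime order $\ell$. It centralizes $A$. Hence there is a subgroup $F_2\geq R$ of $F$ with $F_2/\Phi\cong R/\Phi\times\mathsf C_\ell$. The rank $\rho\geq2$ of $F_2$ is then at least the rank of $R$. But $R$ has rank $1+\ell(\rho-1)>\rho$ by Schreier's formula, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{thm:suff}, it suffices to construct $\{p,q\}$-groups $G_n$ of $p$-length $n$ that are $\Cp$-groups and satisfy $\bO_p(G_n)=1$. Start with $G_0=1$. Given $G_n$, apply Lemma \ref{lem:cover} to $Y=G_n$, and set $G=G_{n+1}=V\rtimes H$. Since $\bO_{p'}(H)=1$ and $\bO_p(H)=A$, the groups $H$ and $G$ have $p$-length $n+1$. Since $A$ is faithful on $V$, we have $\bO_p(G)=1$.

Let $x\in G$ be a $p$-element. After conjugation, we may assume that $x\in H$. Let $c\in\sn_G(x)$ be a $p'$-element centralized by $x$. As $G/VA\cong G_n$ is a $\Cp$-group, $c$ lies in $VA$, and hence in $\bC_V(x)$. If $x\notin A$, then $c=1$ by Lemma \ref{lem:cover} (2). If $x\in A$, then $[V,x]\gen x$ is normal in the subnormal subgroup $V\gen x$ of $G$. So $c\in[V,x]\cap\bC_V(x)=1$. Thus $G$ is a $\Cp$-group.
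\end{proof}

\end{document}
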